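# Optimal Width up to Logical Equivalence: Minimization and Tractability for Self-Join-Free and Block-Sorted First-Order Sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of a first-order sentence, the largest number of free variables in a subformula, governs the cost of evaluating it. Minimum width up to logical equivalence is not computable in general. It is known to be computable for existential positive sentences and for self-join-free quantified conjunctive queries. We compute it for all self-join-free first-order sentences, with arbitrary connectives and quantifier alternation, and more generally for all block-sorted sentences, a class that also contains every existential positive sentence. No sentence with fewer variables than our output agrees with it on finite structures, even with counting quantifiers. We also show that minimum width determines complexity. Unless FPT = W[1], a recursively enumerable class of block-sorted sentences of bounded arity has fixed-parameter tractable model checking exactly when its minimum width is bounded. Under the exponential time hypothesis, and for bounded arity, the minimum width of each individual sentence gives the optimal exponent of evaluation up to a logarithmic factor.

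## 1. Introduction

Evaluating a first-order sentence on a finite structure is a basic problem of database theory and finite model theory. A sentence of *width* $k$, in which no subformula has more than $k$ free variables, can be evaluated bottom-up in time roughly $n^k$ on structures with $n$ elements. This raises two questions. How small can the width of a sentence be made without changing its meaning? When it cannot be made small, is evaluation hard?

The first question has no algorithmic answer for all sentences, or even for all positive sentences [BC14]. Chen and Mengel [CMe26] therefore fixed a set of rewriting rules and showed how to reach the least width that these rules permit. They also exhibited sentences on which their rules stop at width $n$ although width $1$ is possible. Those sentences are *self-join-free*: no relation symbol occurs twice. Chen, Mogavero and Thompson [CMT26] then proved that the rules do reach the true minimum on self-join-free sentences whose only connective is conjunction.

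This article answers both questions for **all self-join-free first-order sentences**. It does so for the larger class of *block-sorted* sentences. In these, a symbol may occur many times, provided that it always has the same sign and that each of its argument positions is always filled from the same quantifier block. We prove three results.

- An equivalent sentence of minimum width is computable. Its optimality is witnessed by finite structures and holds against counting logic as well.
- For classes of bounded arity, bounded minimum width is the only source of fixed-parameter tractability, unless FPT = W[1].
- For bounded arity, a sentence of large minimum width $w$ requires evaluation time $n^{\Omega(w/\log w)}$, unless the exponential time hypothesis fails.

The algorithm removes the innermost quantifier block and introduces relation symbols for the conjunctive queries that this block evaluates. There are two difficulties. First, these queries entail one another, even when the original sentence is self-join-free, so they cannot be treated as independent relations. Second, a lower bound found after many removals must be carried back to the original sentence. This must not cost a single variable, nor raise the exponent of a reduction, however many blocks were removed.

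We handle the first difficulty by replacing each query with a conjunction of its consequences. For the second we introduce *templates*. These are structures whose elements carry bit vectors, and in which one truth value of each relation can always be certified by a few bits. Every removal can be undone on templates, and all three lower bounds come from this one construction.

**Related work.** Bova and Chen [BC14, BC19] determined the minimum width of existential positive sentences. The closest result with quantifier alternation is that of [CMT26]. Both fragments are block-sorted. The algorithms for them are much faster than ours, for which we claim no elementary time bound. Syntactic width measures for full first-order logic were given by Adler and Weyer [AW12] and by Chen [Che17].

For bounded arity, complexity classifications are known for conjunctive queries [Gro07], existential positive queries [Che14], prefixed graphs [CD16], block-sorted quantified conjunctive queries [CMa13], and graph-like sets of first-order sentences [Che17]. We take the term "block-sorted" from Chen and Marx [CMa13]. For recursively enumerable classes, our parameterized dichotomy covers all five settings. The last of these assumes that the class is closed under syntactic transformations and under replacement of symbols. For block-sorted sentences we need no closure assumption; see also Remark 4.8.

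We use homomorphisms and cores in the manner of Chandra and Merlin [ChM77], and the embeddings of Grohe [Gro07] and Marx [Mar10]. We also use the parity construction of Cai, Fürer and Immerman [CFI92], whose link with treewidth is developed in [ABD07, DR07]. Göbel, Goldberg and Roth [GGR23] use many parallel copies of a gadget in a parity construction, in their study of counting answers to conjunctive queries. Our parallel positions serve a similar purpose.

## 2. Preliminaries

### 2.1 Logic

Signatures are finite and relational, and universes are nonempty. Input sentences are built with $\wedge,\vee,\neg,\exists,\forall$ from relation symbols of positive arity, without equality. *Equivalent* means equivalent on all structures. We write $\mathbf M\models\chi[\beta]$ when $\chi$ holds under the assignment $\beta$. The existential and universal players of the evaluation game are Eloise and Abelard.

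The *logical width* $\mathrm{lw}(\phi)$ is the least width of a first-order sentence, with equality and negation allowed, that agrees with $\phi$ on all finite structures. A sentence of width $k$ can be written with $k$ variables by renaming.

The *bijective $k$-pebble game* on $\mathbf A,\mathbf B$ uses $k$ pairs of pebbles, initially off the board. In each round, Spoiler picks up a pair, Duplicator gives a bijection $f:A\to B$, and Spoiler places the pair on some $(a,f(a))$. We write $\mathbf A\equiv_k\mathbf B$ if Duplicator can ensure that the pebbles always define a partial isomorphism. Such structures agree on all $k$-variable sentences, even with counting quantifiers and infinitary connectives [Hel96].

For a class $\Phi$ of sentences, $\mathrm{MC}(\Phi)$ asks, given $\phi\in\Phi$ and a finite $\mathbf A$, whether $\mathbf A\models\phi$. The parameter is $|\phi|$. The exponential time hypothesis (ETH) implies that, for some $\delta>0$, satisfiability of 3-CNF formulas with $m$ clauses is not decidable in time $O(2^{\delta m})$ [IPZ01].

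### 2.2 Graphs and treewidth

We use four known results.

- **(F1)** Let $C$ be an existentially quantified conjunction of atoms. Let $G_C$ be the graph on its variables in which two variables are adjacent if they share an atom or are both free. One can compute an equivalent $\{\exists,\wedge\}$-formula of width $\mathrm{tw}(G_C)+1$ [CMe26, Section 8].
- **(F2)** If $\mathrm{tw}(G)\ge k$, then $G$ has a *haven*. This is a map assigning to each set $W$ of at most $k$ vertices a component $\mathrm{hav}(W)$ of $G-W$, such that $W\subseteq W'$ implies $\mathrm{hav}(W')\subseteq\mathrm{hav}(W)$ [ST93].
- **(F3)** For every $\kappa$, every graph of sufficiently large treewidth has the $\kappa\times\kappa$ grid as a minor [RS86].
- **(F4)** Let $H^{(p)}$ arise from $H$ by replacing vertices with $p$-cliques and edges with complete bipartite graphs. There is an absolute constant $c_0$ with the following property. Let $\mathrm{tw}(H)\ge t\ge2$, and let $J$ have $m$ edges and no isolated vertices, with $m$ sufficiently large in terms of $H$. Then $J$ is a minor of $H^{(p)}$ for $p=\lceil c_0m\log t/t\rceil$. For fixed $H$, a minor model can be found in polynomial time [Mar10, Theorem 3.1].

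### 2.3 Instances

A *frame* over a graph $G$ consists of a set $[N]$ of *positions* and a *scope* $\Sigma_v\subseteq[N]$ for each vertex $v$. A *vector at $v$* is a map $\Sigma_v\to\{0,1\}$. Two vectors *agree* if they coincide on their common positions. They *agree on $S$* if they coincide on their common positions in $S$.

An *instance* $I$ consists of a frame and a nonempty set $\Delta_v$ of vectors at each vertex $v$. A *solution* chooses a vector from each $\Delta_v$ so that vectors at adjacent vertices agree. Put $\|I\|=\max_v|\Delta_v|$.

Let $G$ be connected with at least two vertices. A *parity instance* is given by a number $\ell\ge1$ and a map $p:V(G)\to\{0,1\}$. Each edge owns $\ell$ positions, and $\Sigma_v$ consists of the positions owned by edges at $v$. The set $\Delta_v$ consists of the vectors whose bits sum to $p(v)$ modulo $2$.

A parity instance is solvable exactly when $\sum_vp(v)$ is even. Necessity holds because each position lies in two scopes. For sufficiency, fix the parities along a spanning tree, starting at the leaves.

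## 3. Block-sorted sentences

Put a sentence into negation normal form, with no variable quantified twice. It is *block-sorted* if each relation symbol occurs only positively or only negatively, and its variables can be given positive integer *levels* such that:

1. existential variables have odd levels and universal variables have even levels;
2. if $y$ is quantified within the scope of $x$, then the level of $y$ is at least that of $x$;
3. variables occurring at the same argument position of the same symbol have the same level.

**Example 3.1.** Every self-join-free sentence is block-sorted, because the sign condition and condition 3 are vacuous. Every existential positive sentence is block-sorted, with one level. A sentence with both alternation and self-joins is
$$\exists x\,\exists x'\,\forall u\,\exists y\,\bigl(E(x,x')\wedge E(x',x)\wedge(\neg A(u)\vee(R(x,y)\wedge R(x',y)\wedge G(u,y)))\bigr).$$

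**Sorted form.** The proofs use many-sorted logic. A signature of *depth* $d\ge0$ has finitely many sorts, each with a level in $[d]$. The levels are alternately existential and universal, starting with either kind. Nullary symbols and the constants $\top,\bot$ are allowed. Sorts are interpreted by disjoint nonempty sets, and all maps preserve sorts, including Duplicator's bijections.

A *sorted sentence* has the form
$$Q_1X_1\cdots Q_dX_d\ \mu .$$
Here $Q_i$ is the quantifier of level $i$, the possibly empty set $X_i$ consists of variables of level $i$, and $\mu$ is positive and quantifier-free.

From a block-sorted $\phi$ we obtain a sorted sentence $\phi^s$ with one sort per level. To do so, replace each negated symbol by a symbol for its complement, and pull out the quantifiers level by level. The next lemma lets us return to ordinary structures; compare the variable-sorted transfer in [CMT26].

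**Lemma 3.2.** *Let $\phi$ be block-sorted.*

1. *A positive many-sorted sentence equivalent to $\phi^s$ yields a sentence of the same width equivalent to $\phi$.*
2. *Each finite sorted structure $\mathbf M$ yields an ordinary structure $\mathbf M^\flat$ on the same elements such that $\mathbf M\models\phi^s$ if and only if $\mathbf M^\flat\models\phi$. Moreover, $\mathbf A\equiv_k\mathbf B$ implies $\mathbf A^\flat\equiv_k\mathbf B^\flat$.*

*Proof.* For (1), forget the sorts and restore the negations. This is correct because every sort may be interpreted by a copy of one universe.

For (2), keep the truth values of well-sorted tuples. Declare any other tuple true exactly when all its ill-sorted entries stand at universal positions. A player with a winning strategy on $\mathbf M$ can follow it, treating each ill-sorted move of the opponent as some element of the correct sort. Every atom affected by such a move is decided in the player's favour. Finally, complement the relations of the negated symbols. Both changes preserve sort-preserving partial isomorphisms. ∎

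**Duality.** The *dual* of a positive sentence exchanges $\exists$ with $\forall$, $\wedge$ with $\vee$, and $\top$ with $\bot$. It holds in a structure exactly when the original fails in the structure with all relations complemented. Duality preserves width and equivalence. We give our definitions and proofs for an existential top level $d$. For a universal top level, they are applied to the dual sentence and the result is dualized back.

## 4. Main theorem and roadmap

We state the main theorem and five intermediate results, and then derive the former from the latter.

**Theorem 4.1 (Main theorem).**

1. *There is an algorithm that, given a block-sorted sentence $\phi$, computes an equivalent sentence of width $\mathrm{lw}(\phi)$. The output has no equality, and each symbol in it has the same sign as in $\phi$. Whenever $1\le k<\mathrm{lw}(\phi)$, there are finite structures $\mathbf A\equiv_k\mathbf B$ with $\mathbf A\models\phi$ and $\mathbf B\not\models\phi$.*
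2. *Let $\Phi$ be a recursively enumerable class of block-sorted sentences of bounded arity. If $\mathrm{lw}$ is bounded on $\Phi$, then $\mathrm{MC}(\Phi)$ is fixed-parameter tractable. Otherwise it is W[1]-hard or co-W[1]-hard under fpt many-one reductions.*
3. *Assume ETH. There is $\varepsilon>0$, and for each $\rho$ there is $w_0$, such that the following holds. No block-sorted sentence of arity at most $\rho$ and logical width $w\ge w_0$ can be evaluated on $n$-element structures in time $O(n^{\varepsilon w/\log w})$.*

The intermediate results use three notions that are defined later.

- The *$k$-reduct* of a sorted sentence is a sorted sentence with one level fewer (Section 6).
- An *obstruction* is a finite witness that a certain conjunctive query matters to a sentence. It has an associated connected graph (Section 6).
- A sentence *encodes* a class of instances if a construction $I\mapsto\mathbf T[I]$ of a restricted kind reduces their solvability to its truth (sign $+$) or to its falsity (sign $-$) (Section 7).

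Some encodings are *thin*. For a thin encoding in a signature of arity at most $\rho$, there is a constant $c$ such that
$$\mathbf T[I]\text{ has at most }(N+2)^c\|I\|\text{ elements and is computable in time }(N+2)^c\|I\|^{O(\rho)}. \tag{4.1}$$
The same holds for $\mathbf T[I]^\flat$. The constant $c$ depends on the encoding, but the exponent of $\|I\|$ does not.

**Theorem 4.2 (Elimination).** *There is an algorithm that, given a sorted sentence $\phi$ of depth at least $1$ and a number $k\ge1$, computes the $k$-reduct $\phi'$ and either reports success or outputs an obstruction for $\phi$ whose graph has treewidth at least $k$. In case of success, any positive sentence of width at most $k$ equivalent to $\phi'$ can be effectively converted into one equivalent to $\phi$.*

**Theorem 4.3 (Lifting).** *If the $k$-reduct of $\phi$ encodes a class of instances, then so does $\phi$. The sign and thinness are preserved.*

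**Theorem 4.4 (Encoding).** *Suppose that $\phi$ has an obstruction whose graph $G$ has treewidth at least $k\ge1$. Then $\phi$ encodes the parity instances over $G$. It also thinly encodes all instances over some graph $H$ with $\mathrm{tw}(H)\ge(k-1)/2$.*

Theorems 4.3 and 4.4 are effective: the encodings, their signs and their constants can be computed.

**Theorem 4.5.** *If $\phi$ encodes the parity instances over a connected graph of treewidth at least $k\ge1$, then $\phi$ distinguishes two finite structures $\mathbf A\equiv_k\mathbf B$.*

**Theorem 4.6.** *Let $H$ be a graph.*

1. *Suppose that $H$ has a $\kappa\times\kappa$ grid minor, where $\kappa\ge2$. From an $n$-vertex graph with at least one edge, one can compute an instance over $H$ that is solvable exactly when the graph has a $\kappa$-clique. It satisfies $N=\kappa\lceil\log n\rceil$ and $\|I\|\le n^2$. The time is $f(H)n^{O(1)}$ for a computable $f$.*
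2. *Fix $H$ with $\mathrm{tw}(H)\ge t\ge2$. A 3-CNF formula with $m$ clauses can be either decided or converted into an instance over $H$ that is solvable exactly when the formula is satisfiable. It satisfies $N\le3m$ and $\|I\|\le2^{O(1+m\log t/t)}$. The time is $2^{O(m\log t/t)}\mathrm{poly}(m)$. The constants in these exponents are absolute.*

**Example 4.7.** Consider the self-join-free sentence
$$\phi=\exists x\,\forall u\,\exists y\,\bigl(E(x,y)\wedge(G(u,y)\vee A(u))\bigr).$$
Its innermost block gives rise to the queries
$$C(x,u)=\exists y\,(E(x,y)\wedge G(u,y)),\qquad D(x)=\exists y\,E(x,y),\qquad B(u)=\exists y\,G(u,y).$$
We have $\phi\equiv\exists x\forall u\,(C\vee(D\wedge A(u)))$, and $C$ entails both $D$ and $B$.

For $k=3$, the reduct replaces $C$ by $D(x)\wedge P_B(u)\wedge P_C(x,u)$, where $P_B$ and $P_C$ are new symbols. Since $D$ does not mention $u$, its quantifier moves in front of $\forall u$, and two levels remain.

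For $k=2$, the symbol $P_C$ is withheld, because $G_C$ is a triangle. The algorithm tests whether replacing $C$ by $D\wedge B$ preserves the meaning of $\phi$. It does not, so there is an obstruction and $\mathrm{lw}(\phi)=3$.

*Proof of Theorem 4.1.* (1) Fix $k\ge1$. Apply Theorem 4.2 to $\phi^s$, then to its reduct, and so on, until an obstruction appears or depth $0$ is reached.

A sentence of depth $0$ has width $0$. So if every step succeeds, converting back and applying Lemma 3.2 gives a sentence of width at most $k$ equivalent to $\phi$.

If an obstruction appears, Theorems 4.4 and 4.3 show that $\phi^s$ encodes the parity instances over a connected graph of treewidth at least $k$. By Theorem 4.5 and Lemma 3.2, $\phi$ distinguishes two finite structures $\mathbf A\equiv_k\mathbf B$. Hence $\mathrm{lw}(\phi)>k$.

The procedure therefore succeeds exactly when $k\ge\mathrm{lw}(\phi)$, and we run it for $k=1,2,\dots$. Making all literals of $\phi$ true, or all false, shows that $\phi$ is not constant on finite structures. Thus $\mathrm{lw}(\phi)\ge1$, and $\top,\bot$ can be simplified out of the output.

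Theorems 4.4 and 4.3 also give the following statement, effectively.

> $(*)$ If $w=\mathrm{lw}(\phi)\ge2$, then $\phi^s$ thinly encodes all instances over a graph $H_\phi$ of treewidth at least $(w-2)/2$.

(2) If $\mathrm{lw}$ is bounded, apply part (1) and evaluate the output bottom-up.

Otherwise, there is one sign for which the graphs $H_\phi$ obtained with that sign have unbounded treewidth. Fix it. Given $\kappa$, enumerate $\Phi$ until a sentence $\phi$ of that sign is found for which $H_\phi$ has a $\kappa\times\kappa$ grid minor. This search halts by (F3).

Map an input graph to the instance $I$ of Theorem 4.6(1), and then to $(\phi,\mathbf T[I]^\flat)$. Trivial inputs are first replaced by fixed equivalent ones. Since $(\kappa\lceil\log n\rceil+2)^c\le f(\kappa,c)\,n$ for a computable $f$, (4.1) shows that this is an fpt reduction. According to the sign, it reduces from the W[1]-complete clique problem or from its complement.

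(3) Fix $\phi$ and suppose that it can be evaluated in the stated time. Apply Theorem 4.6(2) to $H_\phi$ with $t=\lceil(w-2)/2\rceil$. By (4.1), constructing $\mathbf T[I]^\flat$ takes time $2^{O(\rho m\log w/w)}\mathrm{poly}(m)$. Evaluating $\phi$ on it takes time $2^{O(\varepsilon m)}\mathrm{poly}(m)$. The polynomials depend on $\phi$, but the constants in the exponents do not. For small $\varepsilon$ and for $w$ large in terms of $\rho$, the total is $O(2^{\delta m})$, contrary to ETH. ∎

**Remark 4.8 (Arbitrary sentences).** Given any equality-free sentence $\phi$, let $\phi^\#$ arise by giving each atom its own symbol. Minimizing $\phi^\#$ and restoring the symbols yields a sentence equivalent to $\phi$ of width $\mathrm{lw}(\phi^\#)$.

Every derivation from $\phi$ by sound rules that never inspect or compare relation symbols can also be performed on $\phi^\#$. No such rules can therefore reach a smaller width. This includes the rules of [CMe26] together with multiplying out by distributivity.

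It also follows that the dichotomy holds for every recursively enumerable class of bounded arity that is closed under $\phi\mapsto\phi^\#$, with $\mathrm{lw}(\phi^\#)$ as the criterion. The graph-like sets of [Che17] have this closure property.

## 5. Pieces

Throughout Sections 5–8, we consider a sorted sentence
$$\phi=Q_1X_1\cdots Q_{d-1}X_{d-1}\,\exists Y\,\mu$$
over a signature $\sigma$. Sorts of level $d$ are *top* sorts, and symbols with a top argument are *top* symbols. The other sorts and symbols are *lower*.

### 5.1 Saturation

Let $\chi_i$ be the subformula following $Q_iX_i$. Call $\phi$ *saturated* if, for every universal level $i$ and every map $s:X_i\to X_i$, the formula $\chi_i$ entails its substitution instance $\chi_i^s$.

Every sorted sentence can be effectively saturated. Process the universal levels from the outside in. At level $i$, replace $\chi_i$ by $\bigwedge_s\chi_i^s$, rename bound variables apart, and restore prenex form level by level. This preserves the meaning of $\forall X_i\,\chi_i$, so it does not disturb the levels already treated. We saturate $\phi$ before doing anything else.

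Put $X=X_1\cup\dots\cup X_{d-1}$ and $q=\max(1,|X|)$, and abbreviate the prefix on $X$ by $\bar QX$.

### 5.2 Pieces and homomorphisms

A *piece* is a formula $C=\exists Y_C\bigwedge\Gamma$ such that:

- $\Gamma$ is a nonempty set of atoms over $X\cup Y$, each containing a variable of $Y$;
- $Y_C$ is the set of variables of $Y$ occurring in $\Gamma$;
- $Y_C$ is connected in $G_C$.

There are finitely many pieces. By passing to disjunctive normal form and splitting into components, we write
$$\phi\equiv\bar QX\,F,$$
where $F$ is a positive combination of pieces and lower atoms.

A *homomorphism* $h:D\to C$ is a map on variables that sends atoms to atoms. Since it preserves sorts, it sends free variables to free variables and $Y_D$ into $Y_C$. Thus $\mathbf M\models C[\alpha]$ implies $\mathbf M\models D[\alpha h]$.

Write $D\preceq C$ if some homomorphism $D\to C$ fixes the free variables of $D$. Write $D\prec C$ if moreover $C\not\preceq D$. For $h:D\to C$, let $D^h$ be the piece obtained by applying $h$ to the free variables of $D$. Then $D^h\preceq C$.

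A piece is a *core* if each endomorphism fixing its free variables is an automorphism. Every piece $C$ has a core $C_0$ with the same free variables and $C_0\preceq C\preceq C_0$: take a smallest image under such an endomorphism.

**Lemma 5.1.** *Let $C$ be a core and let $h:D\to C$ satisfy $D^h\not\prec C$. Then there is $e:C\to D^h$ that fixes the free variables and satisfies $h(e(y))=y$ for all $y\in Y_C$. In particular, $h$ maps $\mathrm{free}(D)$ onto $\mathrm{free}(C)$, every symbol of $C$ occurs in $D$, and $\mathrm{tw}(G_C)\le\mathrm{tw}(G_D)$.*

*Proof.* Let $e_0$ witness $C\preceq D^h$. Following it by the homomorphism $D^h\to C$ induced by $h$ gives an automorphism $a$ of $C$. Take $e=e_0a^{-1}$. This map embeds $G_C$ into $G_{D^h}$, which arises from $G_D$ by contracting edges between free variables. ∎

For an injective assignment $\alpha$ of $\mathrm{free}(C)$ in $\mathbf M$, let $\mathbf M+C[\alpha]$ be obtained by adding fresh elements for $Y_C$ and adding the atoms of $C$ as facts. For a set $\mathcal S$ of such pairs $(C,\alpha)$, define $\mathbf M+\mathcal S$ by making all these additions disjointly. Since the quantified variables of a piece are connected, for every piece $D$ and assignment $\beta$ of its free variables we have
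$$\mathbf M+\mathcal S\models D[\beta]\iff\mathbf M\models D[\beta]\ \text{ or }\ \beta=\alpha h\text{ for some }(C,\alpha)\in\mathcal S\text{ and }h:D\to C. \tag{5.1}$$

### 5.3 Blow-ups

The *blow-up* $\widetilde{\mathbf M}$ replaces each lower sort $M_s$ by $M_s\times[q]$. Its relations are the preimages of those of $\mathbf M$ under the projection $\pi$. It satisfies the same sentences as $\mathbf M$, as there is no equality.

**Lemma 5.2.** *Let $\mathbf M'$ be a structure over a signature containing the lower sorts, and let $F'$ be a formula over that signature with free variables in $X$. Let $\mathbf M$ be a $\sigma$-structure whose lower sorts are $M'_s\times[q]$. Suppose that $\mathbf M'\models F'[\pi\beta]$ implies $\mathbf M\models F[\beta]$ for every injective assignment $\beta$ of $X$. Then $\mathbf M'\models\bar QX\,F'$ implies $\mathbf M\models\phi$.*

*Proof.* We prove the same implication, under injective assignments, for the subformulas following each block, working from the inside out.

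At an existential block, witnesses in $\mathbf M'$ can be lifted injectively. At a universal block $i$, induction shows that $\chi_i$ holds under every injective assignment of $X_i$. Every assignment of $X_i$ has the form $\beta s$ with $\beta$ injective and $s:X_i\to X_i$, so saturation covers the remaining assignments. ∎

## 6. Eliminating a level

Fix $k\ge1$. This section defines reducts and obstructions and proves Theorem 4.2.

### 6.1 The reduct

A top symbol is *kept* if $d\ge3$ and it has no argument of level $d-1$. A piece is *anchored* if it contains a symbol that is not kept. If an anchored piece has free variables, then one of them has level $d-1$. A piece $B$ is *named* if it is anchored and $\mathrm{tw}(G_B)<k$.

The signature $\sigma'$ has depth $d-1$. It retains the lower sorts. The top sorts are moved to level $d-2$ if $d\ge3$ and are discarded otherwise. Its symbols are the lower symbols, the kept symbols, and a new symbol $P_B$ for each named piece $B$. The arguments of $P_B$ correspond to a fixed list $\bar x_B$ of the free variables of $B$.

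For a piece $C$, let $C^\circ$ arise by deleting the atoms whose symbols are not kept; it is $\top$ if no atom remains. Define
$$\widehat C\;=\;C^\circ\wedge\bigwedge\{P_B(h(\bar x_B))\mid B\text{ is named},\ h:B\to C\}.$$
Let $\widehat F$ arise from $F$ by replacing each piece $C$ with $\widehat C$.

In $\bar QX\,\widehat F$, no formula $C^\circ$ mentions $X_{d-1}$. Its witnesses, if there are any, can therefore be chosen before $X_{d-1}$. Since $\widehat F$ is positive, we may rename the quantified variables of all occurrences of these formulas apart and move them into block $d-2$. The resulting equivalent sorted sentence over $\sigma'$ is the *$k$-reduct* $\phi'$.

Let $C^\downarrow$ and $\phi^\downarrow$ arise from $\widehat C$ and $\bar QX\,\widehat F$ by substituting $B$ for each $P_B$. The following properties are immediate, the second by composing homomorphisms.

- **(R1)** $C$ entails $C^\downarrow$, and hence $\phi$ entails $\phi^\downarrow$.
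- **(R2)** If $D\preceq C$, then $C^\downarrow$ entails $D^\downarrow$.
- **(R3)** If $C$ is named or is not anchored, then $C^\downarrow$ entails $C$.

**Lemma 6.1.** *It is decidable whether $\phi^\downarrow\equiv\phi$. If not, some finite structure satisfies $\phi^\downarrow\wedge\neg\phi$.*

*Proof.* Write $\phi^\downarrow$ as a sorted sentence over $\sigma$. In a model of $\phi^\downarrow\wedge\neg\phi$, choose Skolem functions for the existential variables of $\phi^\downarrow$ and the universal variables of $\phi$. The arguments of each function have strictly lower levels than its value. Closing one element of each sort under these functions therefore gives a substructure of computably bounded size. It still satisfies $\phi^\downarrow\wedge\neg\phi$. By (R1), it suffices to search the structures up to this size. ∎

### 6.2 Obstructions

Let $\mathbf M$ be finite, let $C$ be a core, and let $\alpha$ be an injective assignment of $\mathrm{free}(C)$. The triple $(\mathbf M,C,\alpha)$ is *critical* if:

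- **(C1)** $\mathbf M\not\models\phi$ and $\mathbf M+C[\alpha]\models\phi$;
- **(C2)** $\mathbf M\models D[\alpha]$ for every piece $D\prec C$.

It is an *obstruction*, with graph $G_C$, if moreover $C$ is anchored and

- **(C3)** the structure $\mathbf M^*=\widetilde{\mathbf M}+\{(C,\tilde\alpha)\mid\pi\tilde\alpha=\alpha\}$ satisfies $\phi$.

Condition (C3) says that, when the elements in the range of $\alpha$ are duplicated, it suffices to give each tuple of duplicates its own copy of $C$.

**Lemma 6.2.** *Let $\mathbf M$ be finite with $\mathbf M\not\models\phi$ and $\mathbf M+\mathcal S\models\phi$. Suppose that $(C,\alpha)\in\mathcal S$ and $D\preceq C$ imply $(D,\alpha|_{\mathrm{free}(D)})\in\mathcal S$. Then there is a critical triple $(\mathbf M_1,C,\alpha)$ with $(C,\alpha)\in\mathcal S$ and $\mathbf M\not\models C[\alpha]$.*

*Proof.* Choose a maximal $\mathcal S_0\subseteq\mathcal S$ for which $\mathbf M_1=\mathbf M+\mathcal S_0$ falsifies $\phi$. Among the pairs in $\mathcal S\setminus\mathcal S_0$, choose $(C,\alpha)$ with $C$ minimal under $\prec$. Maximality gives (C1), and minimality gives (C2). By (5.1), both survive replacing $C$ with its core.

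If $\mathbf M\models C[\alpha]$, then by (5.1) adding $C[\alpha]$ to $\mathbf M_1$ changes the truth of no piece. This contradicts (C1). ∎

**Lemma 6.3.** *If $\phi^\downarrow\not\equiv\phi$, then $\phi$ has an obstruction whose graph has treewidth at least $k$.*

*Proof.* Let $\mathbf M_0$ be a finite model of $\phi^\downarrow\wedge\neg\phi$. Let $\mathcal S$ consist of the pairs $(C,\alpha)$ such that $\alpha$ is injective into $\widetilde{\mathbf M}_0$ and $\mathbf M_0\models C^\downarrow[\pi\alpha]$. Lemma 5.2 gives $\widetilde{\mathbf M}_0+\mathcal S\models\phi$.

By (R2), Lemma 6.2 applies. It gives a critical triple whose piece $C$ is not entailed by $C^\downarrow$. By (R3), $C$ is anchored and $\mathrm{tw}(G_C)\ge k$.

Among all critical triples whose piece has these two properties, choose $(\mathbf M,C,\alpha)$ with the most free variables. We show that it satisfies (C3).

Suppose that $\mathbf M^*\not\models\phi$. Now let $\mathcal S$ consist of the pairs $(D,\beta)$ such that $\beta$ is injective into $\mathbf M^*$ and $\mathbf M+C[\alpha]\models D[\pi\beta]$. By (C1) and Lemma 5.2, $\mathbf M^*+\mathcal S\models\phi$. Lemma 6.2 gives a critical triple $(\mathbf M_1,D,\beta)$ with $(D,\beta)\in\mathcal S$ and $\mathbf M^*\not\models D[\beta]$.

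In particular, $\mathbf M\not\models D[\pi\beta]$. So (5.1) gives $h:D\to C$ with $\pi\beta=\alpha h$, and (C2) gives $D^h\not\prec C$. By Lemma 5.1, $D$ is anchored, $\mathrm{tw}(G_D)\ge k$, and $h$ maps $\mathrm{free}(D)$ onto $\mathrm{free}(C)$.

By the choice of $C$, this surjection is a bijection. Then $\tilde\alpha=\beta h^{-1}$ satisfies $\pi\tilde\alpha=\alpha$. Hence $\mathbf M^*\models C[\tilde\alpha]$, and so $\mathbf M^*\models D[\beta]$, a contradiction. ∎

*Proof of Theorem 4.2.* Decide whether $\phi^\downarrow\equiv\phi$. If not, find the obstruction of Lemma 6.3 by exhaustive search.

Otherwise report success. Given a positive sentence of width at most $k$ equivalent to $\phi'$, replace each $P_B$ by the formula for $B$ supplied by (F1), avoiding capture of variables. The result is positive and has width at most $k$. It is equivalent to $\phi^\downarrow$, and hence to $\phi$. ∎

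## 7. Templates and lifting

### 7.1 Templates

Fix a frame over a graph $G$ and a bound $c$. We consider structures built from a finite set of *labels*. Each label $\lambda$ has:

- a sort;
- a *home*, which is a vertex of $G$;
- a *length* in $\{0,\dots,c\}$;
- a *support*, which is a set of at most $c$ positions.

The elements are all pairs $(\lambda,\bar d)$, where $\bar d$ is a list of vectors at the home of $\lambda$, of the given length. Labels of length $0$ introduced without a specified home all receive one fixed home.

For $S\subseteq[N]$ with $|S|\le c$, an *$S$-cell* is a maximal set of elements that have the same label and whose lists coincide at all positions in $S$. A *box* is a product of $S$-cells for one such $S$.

Call a relation symbol of positive arity *existential* or *universal* according to the highest level among its arguments. A *template* $\mathbf T$ is a structure on the above elements that is presented as follows.

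- **(T1)** For each universal symbol, the relation is given as the union of a list of boxes. For each existential symbol, the complement of the relation is given in this way. Nullary symbols are given by their truth values.
- **(T2)** For each position $t$, a permutation of the labels is given. It preserves sort, home, length and support, and it fixes every label whose support omits $t$. Applying it to the label, and flipping bit $t$ in every vector that has this position, is an automorphism of $\mathbf T$. We call this automorphism the *flip at $t$*.

For an instance $I$ on the frame, let $\mathbf T[I]$ be the substructure induced by the elements all of whose vectors lie in $\Delta_v$, where $v$ is the home. Its sorts are nonempty because the sets $\Delta_v$ are nonempty.

A *scheme* over $G$ consists of a constant $c$ and an algorithm that, given a frame, outputs the presentation of a template with bound $c$ in time $(N+2)^c$. It is *thin* if all lengths are at most $1$. A thin scheme satisfies (4.1), after increasing $c$, since each tuple can be tested against the listed boxes.

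A sentence *encodes* a class of instances with sign $+$ if there is a scheme such that, for every $I$ in the class, the sentence holds in $\mathbf T[I]$ exactly when $I$ is solvable. For sign $-$, it must hold exactly when $I$ is unsolvable.

Complementing all relations turns a template into a template for the dual signature. So duality only reverses the sign.

### 7.2 Gadgets

Both of our constructions add top elements in disjoint groups called *gadgets*. Each gadget has a *site*
$$(C,S,(K_x)_{x\in\mathrm{free}(C)}),$$
where $C$ is a piece and the $K_x$ are pairwise distinct $S$-cells of the appropriate lower sorts. Each element of the gadget has a *role* in $Y_C$. Relative to this gadget, the elements of $K_x$ have role $x$.

A potential fact *fits* the gadget if its top entries belong to the gadget, its lower entries belong to the cells $K_x$, and replacing entries by roles gives an atom of $C$. Facts involving an element of a gadget will always fit that gadget. By connectedness of pieces, we obtain the following.

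**Observation 7.1.** *If some witness for $D[\beta]$ lies in a gadget with site $(C,S,(K_x))$, then all the witnesses do. The roles then define a homomorphism $h:D\to C$ with $\beta(x)\in K_{h(x)}$ for every $x\in\mathrm{free}(D)$.*

A gadget is attached to whole cells instead of individual elements. This keeps the number of gadgets polynomial in $N$, and it makes each site depend on only a few positions.

### 7.3 Undoing an elimination

*Proof of Theorem 4.3.* Let $\mathbf T'$ be a template over $\sigma'$, with bound $c$, produced by the given scheme. Close its lists of boxes under flips. This does not change its relations. It takes polynomial time in $N$, since there are only polynomially many boxes. If $d\le2$, give $\mathbf T'$ one dummy element of each top sort, with length $0$ and empty support.

We construct a template $\mathbf T$ over $\sigma$.

*Lower part.* Replace each label of a lower sort of $\sigma$ by $q$ copies. Pull back the lower relations along the projection $\pi$.

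*Gadgets.* Let $s$ be $q^2$ plus $c$ times the number of atoms $P_B(\bar x)$ over $X$. Create a gadget for each site $g=(C,S,(K_x))$ with $|S|\le s$ that satisfies the following condition:

> For every conjunct $P_B(x_1,\dots,x_j)$ of $\widehat C$, the product $\pi K_{x_1}\times\dots\times\pi K_{x_j}$ is contained in one listed box of $P_B$. For $j=0$, this means that $P_B$ is true.

This makes sense because each $P_B$ of positive arity is universal.

The elements of the gadget are the triples $(g,y,a)$, where $y\in Y_C$ is the role and $a$ is an element of $\mathbf T'$ of the sort of $y$. Such a triple has the home and the list of $a$. If $a$ has label $\lambda$, the triple has label $(g,y,\lambda)$. Its support is the union of $S$, the support of $\lambda$, and the supports of the labels of the cells. We also add one isolated element to each top sort, with length $0$ and empty support.

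*Top relations.* A potential fact with top symbol $R$ holds exactly when both of the following hold:

1. it fits a gadget;
2. if $R$ is kept, then applying $\pi$ to the lower entries and $(g,y,a)\mapsto a$ to the top entries gives a fact of $\mathbf T'$.

*This is a scheme.* There are polynomially many sites, and each can be tested in polynomial time. Supports remain bounded independently of $N$, and the maximum length does not increase.

For (T1), lower symbols inherit their lists. Top symbols are existential, so we must list boxes covering their false tuples. Failure of condition 1 is determined by the labels and by the bits in the set $S$ of one gadget. Failure of condition 2 is covered by the preimages of boxes listed in $\mathbf T'$, because kept symbols are still existential in $\sigma'$.

For (T2), flips permute the $S$-cells and the listed boxes. Hence they permute the gadgets, and we let them act on $(g,y,a)$ componentwise. This preserves conditions 1 and 2. A flip outside the support of $(g,y,\lambda)$ fixes that label.

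*Correctness.* Let $I$ be an instance, $D$ a piece, and $\beta$ an assignment in $\mathbf T[I]$. We claim that
$$\mathbf T[I]\models D[\beta]\ \Longrightarrow\ \mathbf T'[I]\models\widehat D[\pi\beta], \tag{7.1}$$
and that the converse holds when $\beta$ is injective.

Suppose that $\mathbf T[I]\models D[\beta]$, and take the gadget and the homomorphism $h:D\to C$ from Observation 7.1. The third components of the witnesses satisfy the atoms of $D^\circ$, by condition 2.

Every other conjunct of $\widehat D$ has the form $P_B(h'(\bar x_B))$ with $h':B\to D$. Then $P_B(hh'(\bar x_B))$ is a conjunct of $\widehat C$. So $P_B$ holds on the corresponding product of projected cells, which contains $\pi\beta h'(\bar x_B)$. This proves (7.1).

Conversely, let $\beta$ be injective and let $\mathbf T'[I]\models\widehat D[\pi\beta]$. For each conjunct $P_B(\bar x)$ of positive arity, choose a listed box containing $\pi\beta(\bar x)$. Let $S$ contain the positions specifying these boxes. For any two distinct values of $\beta$ with the same label, also put into $S$ a position at which their lists differ.

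Then $|S|\le s$, and the $S$-cells of the values $\beta(x)$ are distinct. They form the site of a gadget $g$ with piece $D$. Choose witnesses $(a_y)_{y\in Y_D}$ for $D^\circ$ in $\mathbf T'[I]$, taking arbitrary elements for variables that occur in no kept atom. The elements $(g,y,a_y)$ witness $D[\beta]$.

Since $F$ is positive and $\pi$ is surjective, (7.1) shows that $\mathbf T[I]\models\phi$ implies $\mathbf T'[I]\models\phi'$. The converse of (7.1) and Lemma 5.2 give the reverse implication. ∎

## 8. Between obstructions and instances

This section proves Theorem 4.4. Fix an obstruction $(\mathbf M,C,\alpha)$ and put $G=G_C$. List the free variables of $C$ as $x_1,\dots,x_r$ in order of nondecreasing level, and put $a_i=\alpha(x_i)$. If $r\ge1$, then $x_r$ has the universal level $d-1$.

We replace each $a_i$ by elements carrying vectors at $x_i$, and we make the truth of $C$ depend on whether these vectors extend to a solution. A player may use several elements in place of one $a_i$. For this reason elements carry lists, so that the opponent can respond to all of them at once.

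### 8.1 The template

Fix lengths $L_1,\dots,L_r\ge1$, to be chosen later. Put $L=\max(1,L_1,\dots,L_r)$ and $s=(qL)^2$. Given a frame over $G$, introduce the following labels, all with empty support:

- a label of length $0$ for each element of $\mathbf M$ other than $a_1,\dots,a_r$;
- a label $a_i$ with home $x_i$ and length $L_i$, for each $i<r$;
- if $r\ge1$, a label $(a_r,S)$ with home $x_r$ and length $L_r$, for each $S\subseteq[N]$ with $|S|\le s$. We call $S$ its *pointer*.

The resulting elements project to $\mathbf M$ by a map $\pi$, and we pull back all relations along $\pi$. An element projecting to $a_i$ lies *over* $a_i$.

We add two kinds of gadgets. Their sites have the form $(C,S,K_1,\dots,K_r)$, where $|S|\le s$ and $K_i$ lies over $a_i$. A cell determines the vectors in its list on $S$.

**Excuses.** A site receives an excuse if there are a universal $x_j$ and indices $\iota_1,\dots,\iota_{j-1}$ such that each vector of $K_j$ disagrees on $S$ with the $\iota_i$-th vector of $K_i$ for some $i<j$. The excuse has one label of length $0$ for each role $y\in Y_C$. All facts fitting it hold.

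**Tests.** Suppose that $S$ is the pointer of $K_r$. The site receives a test for each tuple of indices $\iota_1,\dots,\iota_r$ such that the $\iota_i$-th vectors of the $K_i$ pairwise agree on $S$. If $r=0$, there is just one test, with $S=\emptyset$.

A test has one label of length $1$ and home $y$ for each role $y\in Y_C$. A fact fitting it holds exactly when the *selected* vectors of its entries pairwise agree. The selected vector of a top entry is its only vector, and that of an entry in $K_i$ is its $\iota_i$-th vector.

The labels of each gadget have support $S$. Flips preserve agreement and disagreement, so they permute the gadgets and preserve the facts. Thus (T2) holds.

Lower relations depend only on labels. The falsity of a top fact is certified by its labels, the set $S$ of one gadget, and at most one further position of disagreement. Thus (T1) holds. All labels and boxes can be listed in polynomial time in $N$, so we have a scheme. The same is true if tests are omitted.

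### 8.2 Strategies

A *transversal* is a tuple $\bar b=(b_1,\dots,b_r)$ in $\mathbf T[I]$ with $b_i$ over $a_i$. Its entry $b_j$ is *complete* if, for every choice of one vector from each of $b_1,\dots,b_{j-1}$, some vector of $b_j$ agrees with all the chosen vectors. We call $b_j$ universal if $x_j$ is.

**Lemma 8.1.** *A transversal $\bar b$ satisfies $C$ in $\mathbf T[I]$ in each of the following cases:*

1. *some universal entry is not complete;*
2. *tests are present, and some choice of one vector from each $b_i$ extends to a solution of $I$.*

*Proof.* In case 1, fix a choice of earlier vectors showing that $b_j$ is not complete. For each vector of $b_j$, put one position of disagreement into $S$. The $S$-cells of $\bar b$ receive an excuse, which witnesses $C$.

In case 2, the chosen vectors pairwise agree, since $x_1,\dots,x_r$ form a clique in $G$. Let $S$ be the pointer of $b_r$, or $\emptyset$ if $r=0$. The $S$-cells of $\bar b$ and the chosen indices determine a test. The vectors of the solution at $Y_C$ give witnesses in this test. ∎

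Consider the evaluation game on the prefix $\bar QX$. A player uses a *selection rule* by selecting, on reaching each of their levels, one list for each $x_i$ of that level. The selection may depend on the earlier play. The player then uses at most one element over $a_i$, and this element carries the selected list. A *transversal of the play* is one whose entries have all been played.

**Lemma 8.2.** *Suppose that Eloise has a selection rule ensuring that every transversal of the play satisfies $C$. Then $\mathbf T[I]\models\phi$.*

*Proof.* By (C3), Eloise has a winning strategy on $\mathbf M^*$. She runs a parallel play there. If Abelard assigns $b$ to the $j$-th variable of $X$, she records $(\pi b,j)$ as his move in $\mathbf M^*$. If her strategy calls for a copy of $a_i$, she plays her selected element over $a_i$. If it calls for a copy of another element $a$, she plays $a$.

Let $\beta$ and $\beta^*$ be the final assignments in $\mathbf T[I]$ and $\mathbf M^*$. They have the same projection to $\mathbf M$, and
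$$\beta^*(x)=\beta^*(x')\ \Longrightarrow\ \beta(x)=\beta(x'). \tag{8.1}$$
In particular they satisfy the same lower atoms. It remains to show that $\mathbf M^*\models D[\beta^*]$ implies $\mathbf T[I]\models D[\beta]$ for every piece $D$.

This is clear if $\mathbf M\models D[\pi\beta]$. Otherwise (5.1) gives $h:D\to C$ and a lift $\tilde\alpha$ of $\alpha$ with $\beta^*=\tilde\alpha h$ on $\mathrm{free}(D)$. By (C2), $D^h\not\prec C$, so $h$ maps $\mathrm{free}(D)$ onto $\mathrm{free}(C)$. By (8.1), there is a transversal $\bar b$ of the play such that $\beta(x)=b_i$ whenever $h(x)=x_i$. Since $\bar b$ satisfies $C$, the assignment $\beta$ satisfies $D$. ∎

**Lemma 8.3.** *Suppose that Abelard has a selection rule ensuring that all universal entries of all transversals of the play are complete. If $I$ is unsolvable, or if tests are omitted, then $\mathbf T[I]\not\models\phi$.*

*Proof.* By (C1), Abelard has a winning strategy on $\mathbf M$. He follows it on the projected play, using his selected lists over the $a_i$.

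If $r\ge1$, he chooses the pointer for his element over $a_r$ in the last block of $\bar QX$. At that time he knows all vectors in the play, and there are at most $qL$ of them. For each pair that disagrees, he puts a position of disagreement into the pointer.

Let $\beta$ be the final assignment. It suffices to show that $\mathbf T[I]\models D[\beta]$ implies $\mathbf M\models D[\pi\beta]$ for every piece $D$.

This is clear if the witnesses lie outside the gadgets. Otherwise, take the gadget and the homomorphism $h:D\to C$ from Observation 7.1. Then $\pi\beta=\alpha h$ on $\mathrm{free}(D)$. If $D^h\prec C$, we are done by (C2). We show that the remaining case is impossible.

In that case Lemma 5.1 gives $e:C\to D^h$, and it shows that each cell $K_i$ of the site contains a played element. If the gadget were an excuse, these elements would form a transversal with an incomplete universal entry. So it is a test, and its set $S$ is Abelard's pointer.

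Played vectors that agree on $S$ therefore agree. Hence all played elements of $K_i$ have the same selected vector $d_{x_i}$, and these $r$ vectors pairwise agree. For $y\in Y_C$, let $d_y$ be the vector of the witness for $e(y)$. This witness has role $h(e(y))=y$, so $d_y\in\Delta_y$.

The map $e$ sends each atom of $C$ to an atom of $D^h$. That atom comes from an atom of $D$, which is satisfied in the test. Thus $d_v$ and $d_w$ agree whenever $v$ and $w$ share an atom of $C$. So $(d_v)_{v\in V(G)}$ is a solution of $I$, contrary to the hypothesis. ∎

### 8.3 Choosing the parameters

*Proof of Theorem 4.4.* The graph $G$ is connected, and it has an edge because its treewidth is positive.

*Parity instances.* Take $L_j=\prod_{i<j}(qL_i)$, and include tests.

For any vectors at $x_1,\dots,x_{j-1}$, some vector in $\Delta_{x_j}$ agrees with all of them. Indeed, the sets of positions that $x_j$ shares with different $x_i$ are disjoint. Its parity can then be corrected on an edge to $Y_C$.

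When a player selects a list for $x_j$, at most $qL_i$ vectors at each earlier $x_i$ have been played or selected. The player can therefore include a matching vector for every combination of these. Thus each player has a selection rule that makes all of their own entries complete.

If $I$ is unsolvable, Lemma 8.3 gives $\mathbf T[I]\not\models\phi$.

Suppose that $I$ is solvable, so that $\sum_vp(v)$ is even. Let Eloise use her rule, and consider a transversal of the play. If a universal entry is incomplete, Lemma 8.1(1) applies. Otherwise all entries are complete, and we can successively choose pairwise agreeing vectors from them.

These vectors fix the bits on all edges incident with $x_1,\dots,x_r$. The remaining parity demands at the vertices of $Y_C$ sum to $\sum_vp(v)=0$ modulo $2$. Since $Y_C$ is connected, they can be met along a spanning tree of $Y_C$. So Lemma 8.1(2) applies. Lemma 8.2 now gives $\mathbf T[I]\models\phi$.

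*Thin encodings.* Let $U$ be the set of universal free variables of $C$. It is a clique in $G$, and $\mathrm{tw}(G)\le\mathrm{tw}(G-U)+|U|$. Hence one of $G-U$ and $G[U]$ has treewidth at least $(k-1)/2$. Call it $H$.

Take all $L_i=1$. Extend an instance over $H$ to $G$ by giving the other vertices empty scopes. This preserves solvability. Labels with homes outside $H$ carry no bits, so we may regard them as labels of length $0$ with a home in $H$. We obtain a thin scheme over $H$.

If $H=G-U$, include tests. Universal entries are always complete, so Lemma 8.3 applies to unsolvable instances. For a solvable instance, Eloise selects the vectors of a fixed solution, and Lemmas 8.1(2) and 8.2 apply. The sign is $+$.

If $H=G[U]$, omit tests. For a solvable instance, Abelard selects the vectors of a solution, and Lemma 8.3 applies. For an unsolvable instance, every transversal has two universal entries that disagree. The later one is incomplete, so Lemmas 8.1(1) and 8.2 apply. The sign is $-$. ∎

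## 9. Lower bounds

### 9.1 The pebble game

*Proof of Theorem 4.5.* Let $G$ be the graph, let $\mathrm{hav}$ be a haven as in (F2), and let $c$ be the bound of the scheme. Take the parity frame with $\ell=kc+1$ positions per edge, and let $\mathbf T$ be its template.

Let $\mathbf A$ be the substructure for the instance with $p=0$. Let $\mathbf T_v$ be the substructure for the instance in which $p$ is $1$ exactly at $v$. Put $\mathbf B=\mathbf T_{v_0}$ for some $v_0\in\mathrm{hav}(\emptyset)$. The first instance is solvable and the others are not, so $\phi$ distinguishes $\mathbf A$ from $\mathbf B$.

If $t$ is a position of the edge $vw$, the flip at $t$ is an isomorphism $\mathbf T_v\to\mathbf T_w$. It fixes each element whose home is outside $\{v,w\}$ and whose support omits $t$.

Let $\bar a,\bar b$ be the pebbled tuples, and let $W$ be the set of homes of $\bar a$. Duplicator maintains a vertex $v\in\mathrm{hav}(W)$ and a home-preserving isomorphism $\gamma:\mathbf T_v\to\mathbf B$ with $\gamma(\bar a)=\bar b$. Initially, $v=v_0$ and $\gamma$ is the identity.

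Since $v\notin W$, the tuple $\bar a$ lies in both $\mathbf A$ and $\mathbf T_v$. Both are induced substructures of $\mathbf T$, so the invariant ensures a partial isomorphism.

When Spoiler picks up a pair, the invariant persists, and at most $k-1$ pairs remain. For each vertex $w$, choose $v_w\in\mathrm{hav}(W\cup\{w\})$ and a path from $v_w$ to $v$ inside $\mathrm{hav}(W)$. On each edge of this path, choose a position outside the supports of $\bar a$. This is possible by the choice of $\ell$. Composing the corresponding flips gives an isomorphism $\gamma_w:\mathbf T_{v_w}\to\mathbf T_v$ that fixes $\bar a$.

Duplicator plays
$$f(a)=\gamma\gamma_w(a),\qquad\text{where $w$ is the home of $a$}.$$
As $v_w\ne w$, the structures $\mathbf A$ and $\mathbf T_{v_w}$ have the same elements with home $w$. The map $\gamma\gamma_w$ sends them bijectively to the elements of $\mathbf B$ with home $w$. So $f$ is a bijection. If Spoiler pebbles an element with home $w$, then $v_w$ and $\gamma\gamma_w$ restore the invariant. ∎

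### 9.2 Reductions

The last step restates the reductions of Grohe and Marx in terms of our instances.

*Proof of Theorem 4.6.* (1) Fix a model of the grid in $H$. Let $W_i$ be the union of the branch sets in row $i$ and column $i$. The sets $W_1,\dots,W_\kappa$ are connected and pairwise intersecting, and no vertex lies in more than two of them.

For each $i$, reserve $\lceil\log n\rceil$ positions to name a vertex of the input graph, and put them into the scopes of the members of $W_i$. Let $\Delta_v$ consist of the vectors in which all names are valid. If $v$ lies in two of the sets, require also that the two named vertices be adjacent.

By connectedness, a solution names a single vertex for each $i$. By pairwise intersection, these vertices form a clique. Conversely, a clique gives a solution.

(2) Decide formulas below the threshold of (F4) directly. For the others, apply (F4) to the incidence graph of variables and clauses, which has at most $3m$ edges. Project the branch sets to $H$. This gives connected sets $B_z$ for the variables and $B_K$ for the clauses. Each vertex of $H$ lies in at most $p=O(1+m\log t/t)$ of them, and $B_z\cup B_K$ is connected whenever $z$ occurs in $K$.

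Use the variables as positions. Put $z$ into the scopes of all vertices of the connected set
$$B_z\cup\bigcup\{B_K\mid z\text{ occurs in }K\}.$$
Then $|\Sigma_v|\le3p$. Let $\Delta_v$ consist of the assignments to $\Sigma_v$ that satisfy every clause $K$ with $v\in B_K$. If some $\Delta_v$ is empty, the formula is unsatisfiable. Otherwise, by connectedness, solutions correspond to satisfying assignments. The stated bounds follow. ∎

## 10. Conclusion

For block-sorted sentences, and in particular for all self-join-free first-order sentences, a single computable number gives the minimum number of variables in first-order logic and in counting logic. For bounded arity, the same number determines fixed-parameter tractability and, up to a logarithmic factor, the exponent of evaluation.

We have not tried to optimize the minimization algorithm, whose intermediate sentences may grow at least exponentially with each level. Some growth is unavoidable, since it occurs already for existential positive sentences [BeC19]. The exact complexity of computing the logical width of a self-join-free sentence remains open.

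It is also open how far condition 3 of Section 3 can be relaxed. It cannot be dropped, since width minimization for positive sentences is undecidable [BC14]. A natural intermediate class allows an argument position to be filled from several blocks, provided that these are all existential or all universal. Our lifting step does not apply there, because the elements of a gadget could be chosen by quantifiers of earlier blocks.
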